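\documentclass[twocolumn,prl]{revtex4-1}
\usepackage{amsmath}
\usepackage{amsfonts}
\DeclareMathOperator{\artanh}{artanh}
\def\A{\mathcal{A}}
\def\E{\mathcal{E}}
\def\d{\mathrm{d}}
\def\e{\mathrm{e}}

\begin{document}
\title{Stochastic discrete time crystals in two dimensions: Minimal entropy production and an exact solution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A discrete time crystal in contact with a heat bath dissipates energy. We determine how small this dissipation can be. For a 2D lattice of driven clocks with static nearest-neighbor interactions and finite rates, we prove subharmonic synchronization at any multiple of the driving period, with a number of coherent oscillations that grows exponentially with the linear size. The entropy production per unit and period comes arbitrarily close to the thermodynamic speed limit and can be made arbitrarily small. A second variant of the model is exactly solvable. At its transition, the slope of the entropy production diverges logarithmically, and the Fano factor diverges with an exponent of at least $7/4$. This variant also shows that the minimal entropy production per unit and period of a time crystal of full amplitude is $\ln[(a+1)/(a-1)]$, where $a$ is the mean number of jumps per unit and period.
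\end{abstract}

\maketitle

The idea that matter can order in time as it does in space goes back to Wilczek \cite{wilc12}. It is realized in discrete time crystals (DTCs), which are periodically driven many-body systems whose response repeats only after several periods of the drive \cite{sach15,khem16,else16,zale23}. In contact with a heat bath, a DTC has to keep its rhythm against thermal noise, and the drive has to supply the energy that is dissipated.

Oberreiter, Seifert, and Barato \cite{ober21} evaluated this dissipation for a model of interacting clocks, using stochastic thermodynamics \cite{seif12}. Their simulations of a mean field version show subharmonic synchronization, in which a macroscopic fraction of the clocks oscillates in phase. Their 2D version does not synchronize, although its number of coherent oscillations grows roughly in proportion to the number of clocks. In 2D they could not resolve a singularity of the entropy production, and the exponent of its diverging Fano factor remained undetermined.

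Stable subharmonic order in 2D is known for probabilistic cellular automata \cite{benn90}, where it can be protected by Toom's majority rule \cite{toom80}. Machado \emph{et al.} \cite{mach23} implemented this rule with Langevin dynamics and found numerically a lifetime exponential in the linear size. Recently, Stahl, Lake, and Khemani \cite{stah26} proved that a periodically driven spin system in a cold bath can simulate any such automaton with arbitrarily small error. These constructions, which switch the interactions in time, address the stability of the order. To our knowledge, the least dissipation that it requires has not been determined.

A single driven clock can be precise at small cost \cite{bara16}, and speed limits give the least cost of transporting a probability distribution \cite{shir18,dech22,lee22,vu23}. In general, however, the protocols that attain these limits control every transition in configuration space. It is not evident that a system with local interactions, which must correct its own errors indefinitely, can come close to them.

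In this Letter, we prove that it can. We introduce a 2D clock model in which, as in Ref.~\cite{ober21}, the interaction is static and all energies and barriers are finite. It synchronizes, it stays coherent for a time exponential in its linear size, and its order survives perturbations of the rates. Its entropy production approaches the speed limit, so that indefinite coherence carries no minimal cost of its own.

We also introduce an Ising variant whose periodic steady state is known exactly at finite driving period. It yields the critical point, the singularity of the entropy production, and a power-law bound on the Fano factor. With a suitable protocol, it attains the smallest cost that is possible for any DTC described by a Markov jump process. All results are analytical.

%==========================================================================
% Model definitions
%==========================================================================

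The units occupy the $N$ sites $i$ of a square lattice with unit vectors $e_1$ and $e_2$. The sites are divided into even and odd ones like a checkerboard. Each unit has $\Omega$ states, and $k_BT=1$. Unit $i$ jumps to any other state $\beta$ with the heat-bath rate
\begin{equation}
w_i(\beta,t)=k_i(t)\,\pi_i(\beta,t).
\label{rates}
\end{equation}
Here, $\pi_i$ is the Boltzmann distribution of unit $i$ for the Hamiltonian $H(t)$, with all other units held fixed. The mobility $k_i(t)$ plays the role of an energy barrier and does not depend on the state of unit $i$. Hence, the rates obey detailed balance at every instant. Both $H$ and $k_i$ have period $\tau$. As in Refs.~\cite{mach23,stah26}, one half of the system stores the phase while the other half is updated.

In the clock variant, we fix an integer $q\ge2$. The state $\alpha_i$ is an integer modulo $4q$ with the parity of site $i$, so that $\Omega=2q$. Sites that differ by $L(e_1\pm e_2)$ are identified, with $L\ge 2$ and $N=2L^2$. The Hamiltonian is $\sum_iE_{\alpha_i}(t)+V$, with the static interaction
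\begin{equation}
V=-J\sum_i\big(\delta_{\alpha_i,\alpha_{i+e_1}+1}+\delta_{\alpha_i,\alpha_{i+e_1}-1}+\delta_{\alpha_i,\alpha_{i+e_2}+1}\big).
\label{V}
\end{equation}
Time is divided into stages $\ell=0,1,2,\ldots$ of length $\tau/4$. In stage $\ell$, the units with the parity of $\ell$ are called resting and the others mobile. The energies are
\begin{equation}
E_\alpha(t)=
\begin{cases}
-5J, & \alpha\equiv\ell \pmod 4,\\
-h(t)/2, & \alpha\equiv\ell+1 \pmod 4,\\
5J, & \alpha\equiv\ell+2 \pmod 4,\\
h(t)/2, & \alpha\equiv\ell-1 \pmod 4,
\end{cases}
\label{E}
\end{equation}
where $h(t)$ rises linearly from $-10J$ to $10J$ during each stage. Thus, $E_\alpha(t)$ is a continuous wave that travels around the clock. Resting units have $k_i=\e^{-J}/\tau$. Mobile units have $k_i=k(t)$, with
\begin{equation}
k(t)=\dot h\left[(\e^{\A}-1)^{-1}+f(h-\A)\right],
\label{k}
\end{equation}
where $f(z)\equiv1/(1+\e^{-z})$ and $\A>0$ is a parameter. In the ideal motion, the resting units sit at $\alpha=\ell$ while the mobile ones leap over them from $\ell-1$ to $\ell+1$. This motion has period $q\tau$. We start it from $\alpha_i=0$ on even sites and $\alpha_i=-1$ on odd sites.

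In the Ising variant, the units are spins $s_i=\pm1$ on an $L\times L$ torus with even $L\ge4$. The Hamiltonian is $-J(t)\E$, with the nearest-neighbor sum $\E\equiv\sum_{\langle ij\rangle}s_is_j$ and $J(t+\tau/2)=-J(t)$. Odd spins are mobile in the first half of each period and even spins in the second. Resting spins have $k_i=0$. A mobile spin has mobility $k_S(t)=k_S(t+\tau/2)$, where $S=|S_i|$ and $S_i$ is the sum of its four neighbors. The basic protocol is a square wave, with $J(t)=-J$ in the first half period and constant mobilities given by
\begin{equation}
\tanh(k_S\tau/4)=\tanh(KS)/\tanh(JS).
\label{kS}
\end{equation}
The control parameter $K$ lies in $(0,J)$, and for $S=0$ the right-hand side is read as $K/J$.

We adopt the observables of Ref.~\cite{ober21}. First, the order parameter $r$ is the root mean square modulus of a spatially averaged phase factor at time $n\tau$. For the clocks, we average $\e^{2\pi\mathrm{i}\alpha_i/(4q)}$ over the even sites. For the spins, $r^2=\langle M^2\rangle/N^2$ with $M\equiv\sum_is_i$.

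Second, the number of coherent oscillations is $\mathcal{R}\equiv2\pi n_{\rm dec}/n_{\rm osc}$. Here, $n_{\rm osc}$ is the period of a stroboscopic correlation function $C_n$, and $n_{\rm dec}$ is the number of driving periods after which its amplitude has halved. For the clocks, $C_n$ is the mean fraction of even units in state $0$ at time $n\tau$. For the spins, $C_n=\langle M(0)M(n\tau)\rangle/N^2$ in the periodic steady state.

Third, $X_\sigma$ is the heat released during $n$ periods, i.e., the sum over all jumps of the logarithmic ratio of forward and backward rates. The entropy production per unit and period is $\hat\sigma\equiv\langle X_\sigma\rangle/(nN)$. The Fano factor $F_\sigma$ is the limit of $(\langle X_\sigma^2\rangle-\langle X_\sigma\rangle^2)/\langle X_\sigma\rangle$ for $n\to\infty$.

We need three further quantities. The activity $a$ is the mean number of jumps per unit and period. For a fixed initial configuration, let $p_i(t)$ be the distribution of unit $i$, and let $\|\cdot\|$ be half the $\ell^1$ norm. The number of net steps $m$ and the subharmonic amplitude $\mu\le m$ are
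\begin{align}
m&\equiv\frac{1}{nN}\sum_i\int_0^{n\tau}\|\dot p_i\|\,\d t,\\
\mu&\equiv\frac{1}{nN}\sum_i\sum_{j=1}^{n}\|p_i(j\tau)-p_i(j\tau-\tau)\|.
\end{align}
If the initial configuration is random, both are averaged over it. The amplitude vanishes for large $n$ if the response acquires the period of the drive. In a DTC, it stays positive when $N\to\infty$ is taken first. Full amplitude means $\mu\to1$.

%==========================================================================
% Speed limit
%==========================================================================

The benchmark for the cost is the known speed limit \cite{dech22,lee22}. For any Markov process whose jumps change one unit at a time, it takes the form
\begin{equation}
\hat\sigma\ge2m\artanh(m/a)-(\ln\Omega)/n.
\label{limit}
\end{equation}
To see this, fix the initial configuration and let $j_+\ge j_-$ be the two probability fluxes between a pair of configurations. Let $I_\pm$ be $j_\pm$ summed over pairs and integrated over time. The Shannon entropy grows by at most $N\ln\Omega$. Hence, by the log-sum inequality,
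\begin{align}
\langle X_\sigma\rangle+N\ln\Omega&\ge\int\d t\sum(j_+-j_-)\ln(j_+/j_-)\nonumber\\
&\ge(I_+-I_-)\ln(I_+/I_-).
\end{align}
Since each jump changes one unit, $I_+-I_-\ge nNm$, while $I_++I_-=nNa$. This gives Eq.~\eqref{limit}. For a random initial configuration, its average is included in the sum that defines $I_\pm$.

A two-level unit attains the speed limit if it is driven at constant affinity \cite{dech22,lee22}, which is the purpose of Eq.~\eqref{k}. Let its new state lie an energy $h(t)$ below its old state. The probability of the new state obeys $\dot p=k[f(h)-p]$, which is solved by $p=f(z)$ with $z\equiv h-\A$. For this solution, the forward and backward fluxes have the constant ratio $\e^{\A}$. If $p$ increases by $\Delta p$, the mean number of jumps and the mean heat are therefore
\begin{equation}
\coth(\A/2)\,\Delta p\qquad\text{and}\qquad\A\,\Delta p+\int zf'(z)\,\d z.
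\label{twolevel}
\end{equation}
The last integrand is odd and decays exponentially.

%==========================================================================
% Clock variant
%==========================================================================

We now state the results for the clock variant. For every $q\ge2$ and $\A>0$ there is a $c>0$ such that the following holds for all sufficiently large $J$, all $L$, and all $n\le\e^{cJL}$. Every even unit obeys
\begin{equation}
\mathrm{Prob}\left[\alpha_i(n\tau)\not\equiv4n \bmod 4q\right]\le\e^{-cJ}.
\label{sync}
\end{equation}
Hence, $r\ge1-2\e^{-cJ}$, and $C_n$ oscillates with period $q$, with $\mathcal{R}\ge(2\pi/q)\e^{cJL}$. Equation \eqref{sync} remains valid if every rate is multiplied by an arbitrary factor $\lambda\in[1/2,2]$, which may depend on the jump, the configuration, and the time. The order thus relies neither on a symmetry nor on fine tuning. For the unperturbed rates,
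\begin{align}
\hat\sigma&=2\A+O(\e^{-cJ}),\nonumber\\
a&=2\coth(\A/2)+O(\e^{-cJ}),\label{cost}\\
m&\ge2-O(\e^{-cJ}).\nonumber
\end{align}
These values saturate Eq.~\eqref{limit} for large $J$ and $n$. Since $\A$ is arbitrary, the cost can be made as small as desired, with all parameters independent of $N$. In the proof, $c$ may decrease from one estimate to the next, and all constants depend only on $q$ and $\A$.

Consider a mobile unit $i$ in the last quarter of stage $\ell$, where $h\ge5J$. We call this interval the window, and we call $i\pm e_1$ and $i+e_2$ the inputs of $i$. The distribution $\pi_i$ has two properties in the window.

(i) The states $\beta\equiv\ell+1\pmod4$ have total weight at least $1-\e^{-J}$. Indeed, their on-site energy is at least $5J$ below that of the other $q$ states, while the interaction energy of a unit lies in $[-4J,0]$.

(ii) If $\alpha_{i-e_2}\equiv\ell\pmod4$ and at least two inputs are in state $\ell$, then $\pi_i(\ell+1)\ge1-q\e^{-J}$. Indeed, by Eq.~\eqref{V}, the bond to $i-e_2$ contributes nothing for $\beta\equiv\ell+1\pmod4$. The state $\ell+1$ gains at least $2J$ from the inputs. Each of the other $q-1$ states congruent to it gains at most $J$. The remaining states are covered by (i).

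We generate the perturbed dynamics by giving each unit an independent Poisson process of attempts with rate $2k_i(t)$. Each attempt carries two independent uniform numbers $U,U'\in[0,1]$. The first selects a proposal from $\pi_i$. For a mobile unit, the states are ordered with $\ell+1$ first and the states congruent to it modulo $4$ next. The proposal is accepted if $U'\le\lambda/2$.

We say that a mishap occurs at $(i,\ell+1)$ in any of three cases: no attempt in the window of stage $\ell$ has $U'\le1/4$; some attempt in this window has $U>1-q\e^{-J}$; or there is an attempt during stage $\ell+1$. For $(i,0)$ only the last case applies. Mishaps involve disjoint parts of the Poisson processes and are independent. The integral $\kappa$ of $k(t)$ over the window satisfies $0\le\kappa-5J/(\e^{\A}-1)\le5J$. A mishap therefore has probability at most
\begin{equation}
\epsilon_1=\e^{-\kappa/2}+2\kappa q\e^{-J}+\e^{-J}/2\le\e^{-cJ}.
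\end{equation}

For a unit resting in stage $\ell$, we call $(i,\ell)$ wrong if $\alpha_i\ne\ell$ at some time in that stage. Suppose there is no mishap at $(i,\ell+1)$. By (i), all proposals in the window are congruent to $\ell+1$ modulo $4$, and at least one is accepted. Hence, $\alpha_i\equiv\ell+1\pmod 4$ throughout stage $\ell+1$. Suppose, in addition, that there is no mishap at $(i-e_2,\ell)$ and that at most one input is wrong in stage $\ell$. Then (ii) applies throughout the window, and all proposals equal $\ell+1$. Consequently, $(i,\ell+1)$ can be wrong only if two of its inputs are wrong or if there is a mishap at $(i,\ell+1)$ or $(i-e_2,\ell)$.

To remove the dependence between these events, we enlarge the probability space and write each mishap indicator as a product $YY'$ of two independent Bernoulli variables with means at most $\sqrt{\epsilon_1}$. We declare a fault at $(i,\ell+1)$ if $Y(i,\ell+1)=1$ or $Y'(i-e_2,\ell)=1$. The faults are independent and have probability at most $\epsilon=2\sqrt{\epsilon_1}$.

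In the moving coordinate $y=i+\ell e_2$, the resting units form a fixed $L\times L$ torus, and the inputs of $y$ are $y$, $y+e_1-e_2$, and $y-e_1-e_2$. This is the neighborhood of Toom's automaton, in which a site is in error if it suffers a fault or if at least two of its inputs were in error one step earlier. By induction on $\ell$, the wrong sites are contained in the errors of this automaton, started without errors at $\ell=-1$.

We use Toom's theorem \cite{toom80} in the finite-size form of Refs.~\cite{berm88,gacs21}. For independent faults with $\epsilon<2^{-5}24^{-8}$, Theorem 1 of Ref.~\cite{gacs21} bounds the probability of an error at a given site after $\ell+1$ steps by
\begin{equation}
96\epsilon+48(\ell+1)L^2\big(1152\,\epsilon^{1/12}\big)^L.
\label{toom}
\end{equation}
For large $J$, there is a $c>0$ with $1152\,\epsilon^{1/12}\le\e^{-3cJ}$. The expression \eqref{toom} is then at most $\e^{-cJ}$ for all $\ell\le4\e^{cJL}$, which proves Eq.~\eqref{sync}. It also proves the bound on $m$, since $p_i$ moves twice per period between nearly disjoint distributions.

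For the cost, we set $\lambda=1$ and resample each unit from $\pi_i$ at rate $k_i$. Except with probability $5\e^{-cJ}$, a mobile unit starts stage $\ell$ in state $\ell-1$ and its four neighbors stay in state $\ell$. With these neighbors, the states $\ell\pm1$ both have interaction energy $-3J$, and all other states have none. A resampling then selects one of the other states with probability at most $q\e^{-3J}$. Otherwise, it selects $\ell+1$ with probability $f(h)$.

The number $\nu$ of resamplings in the stage is Poissonian with mean $O(J)$. We can thus couple the unit to the two-level unit of Eq.~\eqref{twolevel}, started from $p=f(-10J-\A)$, such that their jumps and heats agree except on an event of probability $O(\e^{-cJ})$. No jump exchanges more heat than $14J$. By the Cauchy-Schwarz inequality, the exceptional event changes the mean heat and the mean number of jumps by $O(J\langle\nu^2\rangle^{1/2}\e^{-cJ/2})$. A resting unit makes on average at most $\e^{-J}/4$ jumps per stage. Since each unit is mobile twice per period, Eq.~\eqref{cost} follows from Eq.~\eqref{twolevel} with $z$ running from $-10J-\A$ to $10J-\A$.

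%==========================================================================
% Ising variant
%==========================================================================

We next solve the Ising variant. It is a continuous-time counterpart, with a well-defined heat, of the reversible cellular automata with period-two Gibbs states of Ref.~\cite{daip02}. Given the resting spins, the mobile spins are independent. Their means obey $\d\bar s_i/\d t=k_S[\tanh(J(t)S_i)-\bar s_i]$. With $\rho_S\equiv\exp(-\int_0^{\tau/2}k_S\,\d t)$, Eq.~\eqref{kS} reads $(1-\rho_S)\tanh JS=(1+\rho_S)\tanh KS$. Integration over the first half period then gives
\begin{equation}
\bar s_i(\tau/2)+\tanh KS_i=\rho_S\left[\bar s_i(0)-\tanh KS_i\right].
\label{match}
\end{equation}

We pass to a comoving frame by reversing the sign of a sublattice each time it completes a mobile half period. In this frame, the reversal of $J(t)$ is compensated by the reversal of $S_i$, so that all half periods act alike. By Eq.~\eqref{match}, each mobile spin undergoes a two-state update with stationary mean $\tanh KS_i$ and second eigenvalue $-\rho_S$. This update is reversible with respect to the Gibbs distribution
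\begin{equation}
P_K\propto\e^{K\E}.
\label{gibbs}
\end{equation}
Let $W_o$ and $W_e$ be the products of these updates over the odd and the even sublattice. They are self-adjoint for the scalar product $\langle\cdot,\cdot\rangle$ defined by $P_K$, and $W_oW_e$ has positive entries. The true spins at time $n\tau$ are $(-1)^n$ times the comoving ones. Therefore, $P_K$ is the unique periodic steady state at stroboscopic times.

The synchronization transition is thus located at $K_c=\ln(1+\sqrt2)/2$. For $N\to\infty$, the order parameter vanishes for $K\le K_c$. For $K>K_c$, it tends to \cite{onsa44,yang52}
\begin{equation}
r_\infty=\left(1-\sinh^{-4}2K\right)^{1/8}.
\end{equation}
For every $K>K_c$, it is known that $|M|/N\to r_\infty$ in probability and that $P_K(M=0)\le\e^{-c_KL}$ on large tori, with $c_K>0$ \cite{pisz96,ghei21}. We can apply the single-spin updates in $W_o$ and $W_e$ one at a time, and each of them preserves $P_K$. The comoving magnetization can change sign only by passing through zero. Within $n$ periods, this has probability at most $(nN+1)\e^{-c_KL}$. Hence,
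\begin{equation}
C_n=(-1)^nr_\infty^2+o(1)\qquad\text{for }n\le\e^{c_KL/2},
\label{Cn}
\end{equation}
and $\mathcal{R}$ is exponential in $L$ in the whole ordered phase.

For the square wave, work is done only at the two switches per period. Each switch costs $2J\E$, with $\E$ evaluated in the comoving frame. The heat differs from the work by a term that is bounded in $n$. With the nearest-neighbor correlation $u\equiv\langle\E\rangle/(2N)$, we obtain
\begin{equation}
\hat\sigma=8Ju(K).
\label{sigma}
\end{equation}
For $N\to\infty$, Onsager's solution \cite{onsa44} gives
\begin{equation}
u=\frac{\coth2K}{2}\Big[1+\frac2\pi(2\tanh^22K-1)\,\mathbf{K}\Big(\frac{2\sinh2K}{\cosh^22K}\Big)\Big],
\end{equation}
where $\mathbf{K}$ is the complete elliptic integral of the first kind as a function of the modulus. The entropy production is continuous at the transition, but at fixed $J>K_c$ its slope diverges as
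\begin{equation}
\partial_K\hat\sigma\simeq-(32J/\pi)\ln|K-K_c|.
\end{equation}
Singularities of this type have been observed in simulations of other nonequilibrium Ising models \cite{croc05,zhan16}.

The fluctuations of the entropy production are more singular. For every $N$, we find
\begin{equation}
F_\sigma\ge2K\,(\partial_Kr)^2.
\label{fano}
\end{equation}
Since $r\to r_\infty\sim(K-K_c)^{1/8}$, the mean value theorem implies
\begin{equation}
\liminf_{N\to\infty}\ \max_{\delta\le K-K_c\le2\delta}F_\sigma\ge\text{const}\times\delta^{-7/4}
\end{equation}
for small $\delta$, with a positive constant. The Fano factor thus diverges with an exponent of at least $7/4$.

To derive Eq.~\eqref{fano}, we use a test function, in the spirit of variational bounds on autocorrelation times \cite{li89}. Let $\delta\E\equiv\E-\langle\E\rangle$. Because $W_oW_e$ is ergodic, the equations
\begin{equation}
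g_e=\delta\E+W_og_o,\qquad g_o=\delta\E+W_eg_e
\label{poisson}
\end{equation}
have a solution. Up to a bounded term, they express the sum of $\delta\E$ over the switches as a martingale. Its increment in a half period in which sublattice $b$ is mobile is the final value of $g_b$ minus the initial value of $W_bg_b$. The variance per period is therefore
\begin{equation}
v=\sum_{b=o,e}\langle g_b,(1-W_b^2)g_b\rangle,
\end{equation}
and $F_\sigma=4J^2v/(8JNu)$. Adding the two equations \eqref{poisson} gives $2\,\delta\E=\sum_b(1-W_b)g_b$. We take the scalar product with $M^2$ and use $\langle M^2,\delta\E\rangle=\partial_K\langle M^2\rangle$. The Cauchy-Schwarz inequality yields
\begin{equation}
4\big(\partial_K\langle M^2\rangle\big)^2\le v\sum_b\Big\langle M^2,\frac{1-W_b}{1+W_b}M^2\Big\rangle.
\label{cs}
\end{equation}

The eigenvalues of $W_b$ are products of factors $1$ and $-\rho_S$. Hence, the operator in Eq.~\eqref{cs} is at most $\max_S(1+\rho_S)/(1-\rho_S)$, which by Eq.~\eqref{kS} is at most $J/K$. This operator also annihilates functions of the resting spins. Each term of the sum is thus at most $J/K$ times the mean variance of $M^2$ given the resting spins. By the Efron-Stein inequality \cite{efro81}, this variance is at most $\sum_{i\in b}4\langle(M-s_i)^2\rangle$. Moreover, $\langle(M-s_i)^2\rangle\le\langle M^2\rangle$ because all correlations $\langle s_is_j\rangle$ are nonnegative. The sum in Eq.~\eqref{cs} is therefore at most $4N\langle M^2\rangle J/K$. With $\langle M^2\rangle=N^2r^2$, we get $v\ge4N(K/J)(\partial_Kr)^2$, and Eq.~\eqref{fano} follows from $u\le1$.

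Finally, we determine the minimal cost of a DTC. Since $m\ge\mu$, Eq.~\eqref{limit} shows that any DTC obeys $\hat\sigma\ge2\mu\artanh(\mu/a)$. In the limit of full amplitude, this bound is attained for every $a>1$:
\begin{equation}
\hat\sigma_{\min}(a)=\ln\frac{a+1}{a-1}.
\label{min}
\end{equation}
The clock variant does not reach this value because it makes two net steps per period. The Ising variant reaches it if the square wave is replaced by a ramp. Equations \eqref{gibbs}--\eqref{Cn} hold for any protocol that satisfies Eq.~\eqref{match} with $0<\rho_S<1$, i.e., for any protocol with nonzero mobilities that takes the mean $\tanh KS_i$ to $-\tanh KS_i$.

Let $K$ be large. In the first half period, we set $J(t)=-h(t)/8$, with $h$ rising linearly from $\A-8K$ to $\A+8K$. For $S=4$, we take the mobility from Eq.~\eqref{k}. The probability that the spin is antiparallel to $S_i$ then goes from $f(-8K)$ to $f(8K)$, as required.

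For $S=2$, this probability has to go from $f(-4K)$ to $f(4K)$. We take $k_2$ constant while $h\ge8K+\A/2$ and zero before. The final probability is continuous in $k_2$, equals $f(-4K)$ for $k_2=0$, and is at least $(1-\rho_2)f(4K+\A/4)$. The last expression exceeds $f(4K)$ once $-\ln\rho_2$ reaches a value of order $K$. By the intermediate value theorem, there is a suitable $k_2$ with $\int k_2\,\d t=O(K)$. For $S=0$, we take $k_0=1/\tau$.

In the steady state, Eq.~\eqref{twolevel} shows that a mobile spin with $S=4$ releases the mean heat $\A\tanh4K$ in a mean number $\coth(\A/2)\tanh4K$ of jumps. The other spins make up a fraction of at most $2(1-u)$, which is exponentially small in $K$ for $N\to\infty$. Each of them makes on average $O(K)$ jumps with heat $O(K)$. Furthermore, the sign of $M$ alternates as in Eq.~\eqref{Cn}, so that $\mu\ge r_\infty$ for $N\to\infty$. Taking $K$ large, we obtain $\mu\to1$, $a\to\coth(\A/2)$, and $\hat\sigma\to\A$, which proves Eq.~\eqref{min}. Adding idle units rescales $\mu$, $a$, and $\hat\sigma$ by a common factor. Hence, $2\mu\artanh(\mu/a)$ is the infimum of the cost at every amplitude.

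%==========================================================================
% Conclusion
%==========================================================================

In summary, subharmonic synchronization with exponentially many coherent oscillations occurs in a thermodynamically consistent 2D model with static nearest-neighbor interactions. The minimal cost of a DTC is set by its amplitude and its activity alone. It equals the cost of moving the units as if they were independent, and it vanishes as $2\mu^2/a$ for large activity. The exact solution shows that the transition to a DTC can leave only a logarithmic trace in the mean entropy production while its fluctuations diverge at least as a power law.

Our results do not settle the behavior of the particular 2D model of Ref.~\cite{ober21}, whose interaction differs from Eq.~\eqref{V} and whose clocks jump only between adjacent states. For the clock variant, they concern an ordered initial state and times up to $\e^{cJL}$, rather than the steady state of a finite lattice, and the required $J$ is not optimized. For the Ising variant, they concern the true steady state, but they require tuned mobilities and infinite barriers for the resting spins. It remains open whether a static interaction with finite barriers can attain Eq.~\eqref{min}, and what the exact exponent of the Fano factor is.

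\end{document}
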